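\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\comb}{\mathrm{comb}}
\DeclareMathOperator{\mes}{mes}

\begin{document}

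\title[Optimal Cheeger and Buser Estimates]{Optimal Cheeger and Buser Estimates\\ for Infinite Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the best possible estimates for the bottom of the spectrum of an infinite quantum graph in terms of its isoperimetric constant $\alpha$ and the infimum $\ell_\ast$ and supremum $\ell^\ast$ of its edge lengths. The Cheeger-type bound $\alpha^2/4$ of Kostenko and Nicolussi is improved to $\ell_\ast^{-2}\arcsin^2\big(\alpha\ell_\ast/(2-\alpha\ell_\ast)\big)$, and the optimal Buser-type bound is computed as well. Together with four elementary constraints, these two inequalities describe exactly which values the four quantities can take. Without a lower bound on the edge lengths, we prove a Hardy-type strengthening of the Cheeger estimate, and we show that on metric trees the constant $1/4$ can be replaced by $4\arcsin^2(1/3)=0.4619\ldots$, which is optimal.
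\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

This paper is concerned with the relation between the spectrum of the Kirchhoff Laplacian $\bH$ on an infinite metric graph $\cG$ and the isoperimetric properties of $\cG$. Estimates of this kind originate in Cheeger's work on manifolds \cite{che}. For compact metric graphs they are due to Nicaise \cite{nic} (see also \cite{km,maz}). For infinite ones, Kostenko and Nicolussi \cite{kn} introduced a combinatorial isoperimetric constant $\alpha=\alpha(\cG)$ and proved that the bottom of the spectrum satisfies
\begin{equation}\label{eq:KN}
\frac14\,\alpha^2\le\lambda_0(\bH)\le\frac{\pi^2}{2\ell_\ast}\,\alpha ,
\end{equation}
where $\ell_\ast$ is the infimum of the edge lengths. They also proved the analogous bounds for the essential spectrum. The lower bound is their main result \cite[Theorem 3.4]{kn}, and the upper bound is \cite[Lemma 5.1]{kn}. These results were carried over to weighted metric graphs in \cite{kn23}. To our knowledge, the lower bound has not been improved for general metric graphs.

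More is known if all edges have length one. In that case $1-\cos\sqrt{\lambda_0(\bH)}$ is the bottom of the spectrum of the normalized discrete Laplacian \cite{vB,cat}. The latter is at least $1-(1-\alpha_{\comb}^2)^{1/2}$ by the inequality of Mohar and Fujiwara \cite{moh,fuj} (see also \cite{bkw}), where $\alpha_{\comb}=\alpha/(2-\alpha)$ is the discrete isoperimetric constant (see \cite{nico}). This route is not available when the edges have different lengths.

Our main result, Theorem \ref{th:cheeger}, states that every infinite metric graph satisfies
\begin{equation}\label{eq:main}
\lambda_0(\bH)\ge\frac1{\ell_\ast^2}\arcsin^2\Big(\frac{\alpha\ell_\ast}{2-\alpha\ell_\ast}\Big),
\end{equation}
and likewise for the essential spectrum. For $\ell_\ast=0$ the right-hand side is understood as its limit $\alpha^2/4$. In all other cases with $\alpha>0$ it is strictly larger than $\alpha^2/4$, by a factor that increases to $\pi^2$ as $\alpha\ell_\ast$ increases to its largest possible value $1$. Equality holds on every Bethe lattice. We also find the optimal upper bound (Theorem \ref{th:buser}), which in particular halves the constant on the right of \eqref{eq:KN}.

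One may ask whether anything further can be said about $\lambda_0(\bH)$ in terms of $\alpha$, $\ell_\ast$ and the supremum $\ell^\ast$ of the edge lengths. The answer is no. By Theorem \ref{th:complete}, every quadruple compatible with our two estimates and four elementary constraints comes from a metric graph. In particular, \eqref{eq:main} is attained for all admissible values of $\alpha$, $\ell_\ast$ and $\ell^\ast$.

When $\ell_\ast=0$, an improvement must therefore use other information, and we give three such results. Corollary \ref{cor:hardy} adds an explicit positive weight to the Cheeger estimate on every graph with $\alpha>0$. Theorem \ref{th:criterion} characterizes $\lambda_0(\bH)$ by a family of combinatorial isoperimetric inequalities. Finally, Theorem \ref{th:trees} shows that every metric tree satisfies
\[
\lambda_0(\bH)\ge4\arcsin^2(1/3)\,\alpha^2 ,
\]
with equality for the equilateral $3$-regular tree.

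Our tools are classical. On each edge we use the ground state representation, which was applied to Hardy inequalities on homogeneous trees in \cite{efk}. We then sum over the edges by the discrete co-area formula, as in \cite{bkw}. The proof for trees is guided by the max-flow min-cut interpretation of Cheeger's inequality \cite{gri}. Edgewise trigonometric test functions were used for upper bounds in \cite{plu}.

The paper is arranged as follows. Section \ref{sec:prelim} fixes the notation and contains three elementary lemmas. The lower and upper bounds are proved in Sections \ref{sec:cheeger} and \ref{sec:buser}. Section \ref{sec:complete} constructs graphs with prescribed parameters, and Section \ref{sec:trees} deals with trees.

\section{Quantum graphs and isoperimetric constants}\label{sec:prelim}

\subsection{The setting}

Let $\cG=(\cV,\cE,|\cdot|)$ be a simple, locally finite metric graph without isolated vertices, and let $\cV_D\subseteq\cV$ be a set of \emph{Dirichlet vertices}. Put
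\[
\ell_\ast(\cG):=\inf_{e\in\cE}|e|,\qquad \ell^\ast(\cG):=\sup_{e\in\cE}|e| .
\]
We always assume $\ell^\ast(\cG)<\infty$, since otherwise both the bottom of the spectrum and the isoperimetric constant vanish. Let $H^1_c(\cG)$ be the space of real, continuous, edgewise $H^1$ functions that vanish on $\cV_D$ and on all but finitely many edges. Set
\begin{equation}\label{eq:rayleigh}
\lambda_0(\cG):=\inf_{0\ne f\in H^1_c(\cG)}\frac{\|f'\|^2_{L^2(\cG)}}{\|f\|^2_{L^2(\cG)}} .
\end{equation}
The \emph{boundary} $\partial\cY$ of a finite subgraph $\cY$ consists of those vertices $v$ of $\cY$ for which $v\in\cV_D$ or $\deg_\cY(v)<\deg_\cG(v)$. Following \cite[Definition 3.2]{kn}, the \emph{isoperimetric constant} is
\begin{equation}\label{eq:alpha}
\alpha(\cG):=\inf_{\cY}\frac{\deg(\partial\cY)}{\mes(\cY)},\qquad \deg(\partial\cY):=\sum_{v\in\partial\cY}\deg_\cY(v).
\end{equation}
Here $\mes$ denotes total length, and $\cY$ runs over the finite connected subgraphs with at least one edge. Admitting disconnected $\cY$ does not change the infimum. We drop the argument $\cG$ when no confusion can arise.

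The graphs of interest are those considered in \cite{kn}, except that we allow vertices of degree two.

\begin{hypothesis}\label{hyp}
$\cG$ is infinite and connected, and every vertex in $\cV_D$ has degree one.
\end{hypothesis}

The Kirchhoff Laplacian $\bH$ is the self-adjoint operator associated with the closure of the form $\|f'\|^2$ on (the complexification of) $H^1_c(\cG)$. Thus $\lambda_0(\bH):=\inf\sigma(\bH)=\lambda_0(\cG)$. Let $(\cG_n)$ be an exhaustion of $\cG$ by finite connected subgraphs. Let $\cG\setminus\cG_n$ consist of the edges outside $\cG_n$, with additional Dirichlet conditions at the vertices of $\cG_n$. By \cite[Sections 2.4 and 3]{kn}, the bottom of the essential spectrum and the isoperimetric constant at infinity are the monotone limits
\begin{equation}\label{eq:ess}
\lambda_0^{\ess}(\bH)=\lim_{n\to\infty}\lambda_0(\cG\setminus\cG_n),\qquad \alpha_{\ess}=\lim_{n\to\infty}\alpha(\cG\setminus\cG_n).
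\end{equation}
We denote the limits of $\ell_\ast(\cG\setminus\cG_n)$ and $\ell^\ast(\cG\setminus\cG_n)$ by $\ell_\ast^{\ess}$ and $\ell^\ast_{\ess}$. Hypothesis \ref{hyp} is assumed in all statements about the essential spectrum. Elsewhere it is assumed only if we say so, and hence our bounds on $\lambda_0$ apply to $\cG\setminus\cG_n$ and to finite graphs.

\subsection{Vertex sets}

Let $\cF$ be the family of nonempty finite subsets of $\cV\setminus\cV_D$. For $X\subseteq\cV$, let $\cE_b(X)$ and $\cE_i(X)$ be the sets of edges with exactly one and exactly two endpoints in $X$, respectively. Put $\cE(X):=\cE_b(X)\cup\cE_i(X)$. The following reduction is essentially contained in \cite{nico}.

\begin{lemma}\label{lem:sets}
The isoperimetric constant is given by
\[
\alpha=\min\Big\{\frac2{\ell^\ast},\ \inf_{X\in\cF}\frac{\#\cE_b(X)}{\mes(\cE(X))}\Big\}.
\]
\end{lemma}

\begin{proof}
A single edge has $\deg(\partial\cY)\le2$, and the subgraph with edge set $\cE(X)$ has $\deg(\partial\cY)\le\#\cE_b(X)$. This gives ``$\le$''. Conversely, given $\cY$, let $X$ be the set of its vertices not in $\partial\cY$. The edge set of $\cY$ is the disjoint union of $\cE(X)$ and a set $R$ of edges with both endpoints in $\partial\cY$. Since $\deg(\partial\cY)=\#\cE_b(X)+2\#R$, we get ``$\ge$''.
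\end{proof}

\begin{lemma}\label{lem:elem}
One has $\alpha\ell^\ast\le2$ and $\sqrt{\lambda_0}\,\ell^\ast\le\pi$. If $\cV\ne\cV_D$, then
\[
\alpha\ell_\ast\le1,\qquad \sqrt{\lambda_0}\,\ell_\ast\le\pi/2 .
\]
The last two inequalities are strict under Hypothesis \ref{hyp}.
\end{lemma}

\begin{proof}
For the first two bounds, use Lemma \ref{lem:sets} and a sine function supported on one edge. Now let $\ell_\ast>0$ and $X\in\cF$. Then $\alpha\ell_\ast\le\#\cE_b(X)/\#\cE(X)\le1$. Consider the function that equals $1$ on $\cE_i(X)$, equals $\cos(\pi t/(2\ell_\ast))$ at the points of $\cE_b(X)$ at distance $t\le\ell_\ast$ along the edge from $X$, and vanishes elsewhere. Its Rayleigh quotient is at most $\pi^2/(4\ell_\ast^2)$. Both bounds are strict if $\cE_i(X)\neq\varnothing$, and such an $X$ exists under Hypothesis \ref{hyp}.
\end{proof}

\subsection{An inequality on one edge}

For $k>0$ write
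\[
\gq_{k,e}[f]:=\int_e\big(f'^2-k^2f^2\big)\,dx,\qquad \gq_k[f]:=\sum_{e\in\cE}\gq_{k,e}[f].
\]

\begin{lemma}\label{lem:edge}
Let $e$ have the endpoints $v$ and $w$, and let $k|e|-\pi/2<\theta<\pi/2$. Then every real $f\in H^1(e)$ satisfies
\begin{equation}\label{eq:edge}
\gq_{k,e}[f]\ge k\tan(\theta-k|e|)\,f(v)^2-k\tan(\theta)\,f(w)^2 .
\end{equation}
If $f(w)=0$ and $k|e|<\pi$, this also holds for $\theta=\pi/2$ with the last term omitted.
\end{lemma}

\begin{proof}
Let $x$ be the distance from $v$ along $e$, and put $W(x)=k\tan(\theta-k|e|+kx)$. Since $W'=k^2+W^2$, integration by parts gives
\[
\gq_{k,e}[f]=\int_e(f'+Wf)^2\,dx+W(0)f(v)^2-W(|e|)f(w)^2 .
\]
For the last claim let $\theta\uparrow\pi/2$.
\end{proof}

\section{The optimal Cheeger-type bound}\label{sec:cheeger}

Define
\[
\Phi(s):=\frac1s\arcsin\frac{s}{2-s}\quad(0<s\le1),\qquad \Phi(0):=\frac12 .
\]
The function $s\Phi(s)$ is strictly convex and vanishes at $0$. Hence $\Phi$ increases strictly and continuously from $1/2$ to $\pi/2$. Note also that $\Phi(s)\ge1/(2-s)$.

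\begin{theorem}\label{th:cheeger}
If $\cV\neq\cV_D$, then
\begin{equation}\label{eq:cheeger}
\lambda_0\ge\Phi(\alpha\ell_\ast)^2\,\alpha^2,\qquad
\lambda_0^{\ess}(\bH)\ge\Phi(\alpha_{\ess}\ell_\ast^{\ess})^2\,\alpha_{\ess}^2 ,
\end{equation}
where the last expression is $+\infty$ if $\alpha_{\ess}=\infty$.
\end{theorem}

\begin{example}[Bethe lattices]\label{ex:bethe}
Let $\T_\beta$ be the $\beta$-regular tree with edges of length one, $\beta\ge3$. By \cite[Example 8.3]{kn},
\[
\alpha(\T_\beta)=\frac{\beta-2}{\beta-1},\qquad
\sqrt{\lambda_0(\T_\beta)}=\arccos\frac{2\sqrt{\beta-1}}{\beta}=\arcsin\frac{\beta-2}{\beta}.
\]
So the first inequality in \eqref{eq:cheeger} is an equality for every $\beta$. \hfill$\lozenge$
\end{example}

Theorem \ref{th:cheeger} will be derived from a criterion that takes the length of each individual edge into account.

\begin{definition}
A family $(k_e)_{e\in\cE}$ of positive numbers is \emph{admissible} if there are angles $\theta_e\in(k_e|e|-\pi/2,\pi/2]$, with $\theta_e=\pi/2$ only on edges having a Dirichlet endpoint, such that
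\begin{equation}\label{eq:adm}
\sum_{e\in\cE_i(X)}k_e\tan\theta_e\le\sum_{e\in\cE(X)}k_e\tan(\theta_e-k_e|e|)\qquad\text{for all }X\in\cF .
\end{equation}
A number $k>0$ is admissible if the constant family $k_e\equiv k$ is.
\end{definition}

If all $\theta_e<\pi/2$, then \eqref{eq:adm} is an isoperimetric inequality. It says that the total mass of $\cE(X)$ is at most the total cross-section of $\cE_b(X)$, where an edge has cross-section $k_e\tan\theta_e$ and mass $k_e\tan\theta_e-k_e\tan(\theta_e-k_e|e|)$.

\begin{theorem}\label{th:criterion}
\begin{itemize}
\item[(i)] If $(k_e)$ is admissible, then
\[
\|f'\|^2_{L^2(\cG)}\ge\sum_{e\in\cE}k_e^2\,\|f\|^2_{L^2(e)},\qquad f\in H^1_c(\cG).
\]
\item[(ii)] $\sqrt{\lambda_0}$ is the supremum of all admissible numbers (and $\lambda_0=0$ if there are none).
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $t>0$ the set $X_t=\{v\in\cV\colon f(v)^2>t\}$ is empty or belongs to $\cF$. Label the endpoints of an edge $e$ so that $f(v)^2\ge f(w)^2$. Then
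\[
f(v)^2=\int_0^\infty\id_{\cE(X_t)}(e)\,dt,\qquad f(w)^2=\int_0^\infty\id_{\cE_i(X_t)}(e)\,dt .
\]
Summing \eqref{eq:edge} over the finitely many edges on which $f\not\equiv0$, we obtain
\[
\sum_e\gq_{k_e,e}[f]\ge\int_0^\infty\Big(\sum_{e\in\cE(X_t)}k_e\tan(\theta_e-k_e|e|)-\sum_{e\in\cE_i(X_t)}k_e\tan\theta_e\Big)dt\ge0 .
\]

(ii) In view of (i), we have to show that every $k$ with $0<k^2<\lambda_0$ is admissible. For such $k$ we have $k|e|<\pi$ on all edges, and $\gq_k^{1/2}$ is an equivalent norm on the closure of $H^1_c(\cG)$ in $H^1$. Choose $c_v>0$, $v\in\cV\setminus\cV_D$, so small that $\Lambda(f)=\sum_vc_vf(v)$ is bounded on this space. Let $u$ be the unique minimizer of $\gq_k[f]-2\Lambda(f)$. Comparison with $|u|$ shows that $u\ge0$. Moreover, $-u''=k^2u$ on each edge, and
\begin{equation}\label{eq:super}
\sum_{e\ni v}u_e'(v)=-c_v<0,\qquad v\in\cV\setminus\cV_D,
\end{equation}
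where $u_e'(v)$ is the derivative in the direction away from $v$. This forces $u(v)>0$ for $v\notin\cV_D$.

Let $e$ be an edge whose endpoints $v,w$ are not both Dirichlet. Then $u$ is positive inside $e$. In the coordinate starting at $v$ we can thus write $u=C\cos(\varphi_{e,v}+kx)$ with $C>0$ and $\varphi_{e,v}\in[-\pi/2,\pi/2)$, where $\varphi_{e,v}=-\pi/2$ only if $v\in\cV_D$. The same holds at $w$, and $\varphi_{e,v}+\varphi_{e,w}=-k|e|$. Put $\theta_e=-\min\{\varphi_{e,v},\varphi_{e,w}\}$. The two phases are then $-\theta_e$ and $\theta_e-k|e|$, the latter being the larger one, and $\theta_e\ge k|e|/2>k|e|-\pi/2$. On edges with two Dirichlet endpoints put $\theta_e=\pi/2$.

By \eqref{eq:super}, $\sum_{e\ni v}\tan\varphi_{e,v}>0$ for $v\notin\cV_D$. Sum this over $v\in X$. An edge in $\cE_i(X)$ contributes $\tan(\theta_e-k|e|)-\tan\theta_e$, and an edge in $\cE_b(X)$ contributes at most $\tan(\theta_e-k|e|)$. This proves \eqref{eq:adm}.
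\end{proof}

Part (ii) is a combinatorial form of the Allegretto--Piepenbrink principle (see \cite{lyz} for that principle on metric graphs). The next lemma connects admissibility with $\alpha$.

\begin{lemma}\label{lem:link}
Let $0<a\le\alpha$ and $p>0$. The family $(k_e)$ is admissible if
\begin{equation}\label{eq:link}
\arctan\frac{p}{k_e}-\arctan\frac{(1-a|e|)\,p}{k_e}\ge k_e|e|\qquad\text{for all }e\in\cE .
\end{equation}
\end{lemma}

\begin{proof}
Take $\theta_e=\arctan(p/k_e)$. By \eqref{eq:link}, $\theta_e-k_e|e|>-\pi/2$ and $k_e\tan(\theta_e-k_e|e|)\ge p(1-a|e|)$. By Lemma \ref{lem:sets}, the right-hand side of \eqref{eq:adm} is therefore at least $p\,(\#\cE(X)-\#\cE_b(X))=p\,\#\cE_i(X)$, which is the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cheeger}]
We may assume $\alpha>0$. Let $0<a<\alpha$ and $s=a\ell_\ast$. By Lemma \ref{lem:elem}, $s\in[0,1)$ and $a|e|\in[s,2]$ for every edge. Define $\theta\in[\pi/4,\pi/2)$ by $\cot^2\theta=1-s$, and put
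\[
\psi(t):=\theta-\arctan\big((1-t)\tan\theta\big),\qquad t\in[0,2].
\]
We claim that
\begin{equation}\label{eq:psi}
\psi(t)\ge\Phi(s)\,t,\qquad t\in[s,2].
\end{equation}
The function $\psi$ is convex on $[0,1]$ and concave on $[1,2]$, with $\psi(0)=0$, $\psi(1)=\theta$ and $\psi(2)=2\theta$. If $s>0$, then
\[
\psi(s)=2\theta-\frac\pi2,\qquad \sin\psi(s)=\frac{1-\cot^2\theta}{1+\cot^2\theta}=\frac s{2-s},
\]
so $\psi(s)=s\Phi(s)$. If $s=0$, then $\psi'(0)=1/2=\Phi(0)$. In both cases convexity yields \eqref{eq:psi} on $[s,1]$. In particular $\theta\ge\Phi(s)$, and concavity gives $\psi(t)\ge\theta t\ge\Phi(s)t$ on $[1,2]$. This proves the claim.

For $t=a|e|$, inequality \eqref{eq:psi} is exactly \eqref{eq:link} with $k_e\equiv k=a\Phi(s)$ and $p=k\tan\theta$. Hence $\lambda_0\ge a^2\Phi(a\ell_\ast)^2$ by Theorem \ref{th:criterion}, and we let $a\uparrow\alpha$. The second estimate follows by applying the first one to $\cG\setminus\cG_n$ and using \eqref{eq:ess}.
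\end{proof}

Letting $k_e$ depend on the edge gives a gain over \eqref{eq:KN} even if $\ell_\ast=0$.

\begin{corollary}\label{cor:hardy}
Every $f\in H^1_c(\cG)$ satisfies
\[
\|f'\|^2_{L^2(\cG)}\ge\frac{\alpha^2}4\sum_{e\in\cE}\Big(1+\alpha|e|-\frac{\alpha^2|e|^2}3\Big)\|f\|^2_{L^2(e)}
\ge\frac{\alpha^2}4\sum_{e\in\cE}\Big(1+\frac{\alpha|e|}3\Big)\|f\|^2_{L^2(e)} .
\]
\end{corollary}

\begin{proof}
Assume $\alpha>0$, and set $a=\alpha$ and $p=\alpha/2$. For an edge $e$ put $s=\alpha|e|\in(0,2]$, $r=(1+s-s^2/3)^{1/2}$ and $k_e=rp$. The mean value of $t^2$ over $[1-s,1]$ is $1-s+s^2/3=2-r^2$. By Jensen's inequality, the left-hand side of \eqref{eq:link} satisfies
\[
\int_{1-s}^1\frac{r\,dt}{r^2+t^2}\ge\frac{rs}2=k_e|e| .
\]
Now apply Lemma \ref{lem:link} and Theorem \ref{th:criterion}(i). The second inequality follows from $s\le2$.
\end{proof}

\section{The optimal upper bound}\label{sec:buser}

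Let $k>0$ and $0<\ell\le L$ satisfy $k\ell\le\pi/2$ and $kL\le\pi$. Put
\begin{equation}\label{eq:rho}
c:=\cot k\ell,\qquad \tau:=\frac2\ell\tan\frac{k\ell}2,\qquad
\rho:=\min_{\ell\le x\le L}\frac{\cot k\ell-\cot kx}{x-\ell}.
\end{equation}
The last quotient is the mean value of $k/\sin^2kt$ over $t\in[\ell,x]$. It is understood as $k/\sin^2k\ell$ for $x=\ell$ and as $+\infty$ for $kx=\pi$. Thus $\rho\ge k$ and $\tau\ge k$, and $\rho$ depends continuously on $(k,\ell,L)$. Consider the polygon
\[
P:=\{(y,m)\colon 0\le y\le L-\ell,\ m\ge0,\ \rho y+\tau m\le c\}
\]
and the continuous function
\begin{equation}\label{eq:B}
B(k,\ell,L):=\ell+\max_{(y,m)\in P}(y+m)=\ell+\frac c\tau+\Big(1-\frac\rho\tau\Big)_+\min\Big\{L-\ell,\frac c\rho\Big\}.
\end{equation}

\begin{theorem}\label{th:buser}
Let $\cV\ne\cV_D$. If $\ell_\ast>0$ and $\lambda_0>0$, then
\begin{equation}\label{eq:buser}
\alpha\cdot B\big(\sqrt{\lambda_0},\ell_\ast,\ell^\ast\big)\ge1 .
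\end{equation}
The same holds for $\alpha_{\ess}$, $\lambda_0^{\ess}(\bH)$, $\ell_\ast^{\ess}$ and $\ell^\ast_{\ess}$, provided that $\ell_\ast^{\ess}>0$ and $\lambda_0^{\ess}(\bH)>0$.
\end{theorem}

\begin{proof}
Write $\ell=\ell_\ast$ and $L=\ell^\ast$, and let $0<k<\sqrt{\lambda_0}$. By Lemma \ref{lem:elem}, $k\ell<\pi/2$ and $kL<\pi$. Given $X\in\cF$, let $f$ solve $-f''=k^2f$ on every edge, with the vertex values $\id_X$. Direct computation gives
\[
0<\frac1k\,\gq_k[f]=\sum_{e\in\cE_b(X)}\cot k|e|-\sum_{e\in\cE_i(X)}2\tan\frac{k|e|}2 .
\]
In particular $N:=\#\cE_b(X)>0$. Let $\ell+y$ be the average length of the edges in $\cE_b(X)$, and let $m=\mes(\cE_i(X))/N$. We have $\cot k|e|\le c-\rho(|e|-\ell)$ by the definition of $\rho$, and $2\tan(k|e|/2)\ge\tau|e|$ by convexity. Hence $0<c-\rho y-\tau m$, so that $(y,m)\in P$ and
\[
\frac{\mes(\cE(X))}{\#\cE_b(X)}=\ell+y+m\le B(k,\ell,L).
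\]
Next, for $x=\min\{L,\pi/(2k)\}$ we have $\rho(x-\ell)\le c-\cot kx\le c$. Thus $(x-\ell,0)\in P$ and $B(k,\ell,L)\ge x\ge L/2$. Lemma \ref{lem:sets} now gives $\alpha B(k,\ell,L)\ge1$, and we let $k\uparrow\sqrt{\lambda_0}$. The last claim follows from \eqref{eq:ess} and the continuity of $B$.
\end{proof}

\begin{corollary}\label{cor:buser}
If $\cV\ne\cV_D$, then
\[
\lambda_0\le\frac{\pi^2}{4\ell_\ast}\,\alpha,\qquad \lambda_0^{\ess}(\bH)\le\frac{\pi^2}{4\ell^{\ess}_\ast}\,\alpha_{\ess}
\]
whenever the respective denominator is positive. The constant $\pi^2/4$ is optimal.
\end{corollary}

\begin{proof}
Let $k=\sqrt{\lambda_0}>0$ and $t=k\ell_\ast\in(0,\pi/2]$. Since $\rho,\tau\ge k$, we have $B\le\ell_\ast+c/k$. So \eqref{eq:buser} implies $\lambda_0\ell_\ast\le\alpha\,(t^2+t\cot t)$. The function $t^2+t\cot t$ has the derivative $(\sin2t-2t\cos2t)/(2\sin^2t)>0$, and its value at $\pi/2$ is $\pi^2/4$. The essential spectrum is treated in the same way. For optimality, let $\beta\to\infty$ in Example \ref{ex:bethe}, where $\lambda_0=\lambda_0^{\ess}(\bH)$ and $\alpha_{\ess}\le1$.
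\end{proof}

\section{Completeness of the estimates}\label{sec:complete}

We now show that the inequalities obtained so far are the only relations between $\alpha$, $\lambda_0$, $\ell_\ast$ and $\ell^\ast$.

\begin{theorem}\label{th:complete}
Let $a\ge0$, $k>0$, $0<L<\infty$ and $0\le\ell\le L$. A metric graph satisfying Hypothesis \ref{hyp} with
\[
\big(\alpha,\lambda_0(\bH),\ell_\ast,\ell^\ast\big)=(a,k^2,\ell,L)
\]
exists if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $a\ell<1$, \ $k\ell<\pi/2$, \ $aL\le2$, \ $kL\le\pi$;
\item[(ii)] $k\ge a\,\Phi(a\ell)$;
\item[(iii)] $a\,B(k,\ell,L)\ge1$ in the case $\ell>0$.
\end{itemize}
The graph can be chosen so that all vertices have degree at least three and also $\big(\alpha_{\ess},\lambda_0^{\ess}(\bH),\ell_\ast^{\ess},\ell^\ast_{\ess}\big)=(a,k^2,\ell,L)$.
\end{theorem}

The remaining value $\lambda_0(\bH)=0$ forces $\alpha=0$. It occurs for all $\ell$ and $L$: take $\Z^2$ with edges of length $L$, and shorten a sequence of edges on one axis to lengths decreasing to $\ell$.

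Conditions (i)--(iii) are necessary by Lemma \ref{lem:elem} and Theorems \ref{th:cheeger} and \ref{th:buser}. For the rest of this section we fix $a,k,\ell,L$ satisfying them. The required graph will be assembled from finite pieces.

\begin{definition}
A \emph{block} is a finite connected metric graph $\cH$ with at least two Dirichlet vertices, with all other vertices of degree at least three and all edge lengths in $[\ell,L]$, such that
\[
\alpha(\cH)\ge a,\qquad \lambda_0(\cH)>k^2 .
\]
\end{definition}

An edge of length $x\in[\ell,L]$, $0<x<\pi/k$, with two Dirichlet endpoints is a block. By (i), there are such blocks with $x$ arbitrarily close to $\ell$, and with $x$ arbitrarily close to $L$.

In the next two proofs, $\varepsilon>0$ is given and $\delta\in[\ell,L]$ is a positive number with
\begin{equation}\label{eq:delta}
a\delta<1,\quad k\delta<\frac\pi2,\quad a\Phi(a\delta)<k+\varepsilon,\quad B(k,\delta,L)>\frac1{a+\varepsilon}.
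\end{equation}
If $\ell>0$, we take $\delta=\ell$. If $\ell=0$, every sufficiently small $\delta$ will do, because $B(k,\delta,L)\ge c/\tau\to\infty$ as $\delta\to0$.

\begin{lemma}\label{lem:block1}
For every $\varepsilon>0$ there is a block with $\lambda_0(\cH)<(k+\varepsilon)^2$.
\end{lemma}

\begin{proof}
The map $t\mapsto t\Phi(t\delta)$ is an increasing bijection of $[0,1/\delta]$ onto $[0,\pi/(2\delta)]$. By \eqref{eq:delta}, there is thus a rational $b>1$ such that $a':=(1-1/b)/\delta>a$ and
\[
k<k':=a'\Phi(a'\delta)=\frac1\delta\arccos\frac{2\sqrt b}{b+1}<k+\varepsilon .
\]
For $n\ge2$ choose integers $s_0,\dots,s_n\ge3$ with $s_{j+1}=b\,s_{j-1}$, and disjoint vertex sets $S_j$ with $\#S_j=s_j$. Join each vertex of $S_j$ to each vertex of $S_{j+1}$ by an edge of length $\delta$, as in an antitree \cite[Section 8.2]{kn}. Let $\cH$ be this graph with the Dirichlet set $S_0\cup S_n$.

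Let $X\in\cF$, and let $I$ be the number of edges leading from a vertex of $X$ to the preceding layer. Then $bI$ edges lead from a vertex of $X$ to the next layer. Hence $\#\cE_i(X)\le I\le\#\cE(X)/b$, that is, $\#\cE_b(X)\ge a'\mes(\cE(X))$. So $\alpha(\cH)\ge a'$ by Lemma \ref{lem:sets}, and $\lambda_0(\cH)\ge k'^2$ by Theorem \ref{th:cheeger}. Therefore $\cH$ is a block.

Define $k_n\in(0,\pi/(2\delta)]$ by $\cos k_n\delta=\frac{2\sqrt b}{b+1}\cos\frac\pi n$. The numbers $u_j=b^{-j/2}\sin(\pi j/n)$ satisfy
\[
u_0=u_n=0,\qquad u_{j-1}+b\,u_{j+1}=(1+b)\,u_j\cos k_n\delta .
\]
The second relation is the Kirchhoff condition for the edgewise solution of $-f''=k_n^2f$ with $f=u_j$ on $S_j$. Thus $\lambda_0(\cH)\le k_n^2$. Since $k_n\to k'$, it remains to take $n$ large.
\end{proof}

\begin{lemma}\label{lem:block2}
For every $\varepsilon>0$ there is a block with $\alpha(\cH)<a+\varepsilon$.
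\end{lemma}

\begin{proof}
Let $c,\tau,\rho,P$ and $B$ correspond to the triple $(k,\delta,L)$. The quotient in \eqref{eq:rho} is nonincreasing for $x\le\pi/(2k)$. Its minimum is therefore attained at some $x_1\geq\min\{L,\pi/(2k)\}$, and $kx_1<\pi$. Either $x_1=L$ or $c-\rho(x_1-\delta)=\cot kx_1\le0$. In both cases $y\le x_1-\delta$ for all $(y,m)\in P$.

Multiply a maximizer in \eqref{eq:B} by a factor in $(0,1)$. This produces points of $P$ with $\rho y+\tau m<c$ for which $\delta+y+m$ takes any prescribed value in $(\delta,B)$. By \eqref{eq:delta} we can thus achieve
\begin{equation}\label{eq:ym}
\rho y+\tau m<c,\qquad \frac1{a+\varepsilon}<\delta+y+m<\frac1a ,
\end{equation}
where $1/0=\infty$. After a small perturbation we may assume that
\[
y=\frac{N_1}N(x_1-\delta),\qquad m=\frac{d\delta}{2N}
\]
with integers $N\ge3$, $0\le N_1\le N$ and $d\ge0$. Take the complete graph on $d+1$ vertices with edges of length $\delta$. To each of its vertices attach $N$ pendant edges ending in Dirichlet vertices, $N_1$ of length $x_1$ and the others of length $\delta$. Call this graph $\cH$.

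If $X\in\cF$ has $j$ elements, then
\[
\frac{\mes(\cE(X))}{\#\cE_b(X)}=\delta+\frac{Ny+\delta(j-1)/2}{N+d+1-j}.
\]
This is largest for $j=d+1$, where it equals $\delta+y+m$. Lemma \ref{lem:sets}, \eqref{eq:ym} and $aL\le2$ give $a\le\alpha(\cH)<a+\varepsilon$.

Finally, apply Lemma \ref{lem:edge} with $\theta=\pi/2$ on the pendant edges and $\theta=k\delta/2$ on the other edges. For $f\in H^1_c(\cH)$ we get $\gq_k[f]\ge k\gamma\sum_{v}f(v)^2$, where
\[
\gamma=(N-N_1)\cot k\delta+N_1\cot kx_1-d\tan\frac{k\delta}2=N(c-\rho y-\tau m)>0 .
\]
The first expression for $\gamma$ stays positive if $k$ is slightly increased. Hence $\lambda_0(\cH)>k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complete}]
Choose a sequence of blocks $\cH_n$ with
\begin{equation}\label{eq:blocks}
\liminf_{n\to\infty}\alpha(\cH_n)=a,\qquad \liminf_{n\to\infty}\lambda_0(\cH_n)=k^2,
\end{equation}
which contains one subsequence of single edges with lengths tending to $\ell$ and another with lengths tending to $L$. Let $D_n$ be the Dirichlet set of $\cH_n$. We shall replace the Dirichlet conditions by rapidly branching trees. For an edge $e$ and a finite vertex set $X$ put
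\[
J_e(X):=\id_{\cE_b(X)}(e)-a|e|\,\id_{\cE(X)}(e).
\]

\emph{Step 1: the blocks without boundary conditions.} There are constants $C_n$ such that
\begin{equation}\label{eq:robin}
\sum_{e\in\cH_n}\gq_{k,e}[f]\ge-C_n\sum_{v\in D_n}f(v)^2,\qquad
\sum_{e\in\cH_n}J_e(X)\ge-C_n\,\#(X\cap D_n)
\end{equation}
for all real, continuous, edgewise $H^1$ functions $f$ on $\cH_n$ and all vertex sets $X$. For the first inequality, write $f=f_0+\sum_{v\in D_n}f(v)h_v$, where $h_v$ is edgewise linear with vertex values $\id_{\{v\}}$. Since $\lambda_0(\cH_n)>k^2$, we have $\gq_k[f_0]\ge\eta\|f_0\|^2_{H^1}$ for some $\eta>0$, and the mixed terms are absorbed by Young's inequality. The second inequality follows from $\alpha(\cH_n)\ge a$ if $X\cap D_n=\varnothing$. Otherwise it holds as soon as $C_n\ge a\mes(\cH_n)$.

\emph{Step 2: the trees.} Fix a positive $\delta\in[\ell,L]$ with $a\delta<1$ and $k\delta<\pi/2$. Then fix an integer $b\ge2$ so large that
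\[
1-a\delta\ge b^{-1},\qquad \arctan b^{1/2}-k\delta\ge\arctan b^{-1/2}.
\]
Let $\cT_N$ be the infinite rooted tree with edges of length $\delta$ in which the root $o$ has $N$ children and every other vertex has $b$ children. Let $e$ join a vertex $v$ to its child $w$. Lemma \ref{lem:edge} with $\theta=\arctan b^{1/2}$ gives
\[
\gq_{k,e}[f]\ge k\big(b^{-1/2}f(v)^2-b^{1/2}f(w)^2\big).
\]
Moreover, $J_e(X)=(1-a\delta)\id_{\cE(X)}(e)-\id_{\cE_i(X)}(e)\ge b^{-1}\id_X(v)-\id_X(w)$. When we sum over the edges, the contributions of all vertices other than $o$ cancel. For compactly supported $f$ and finite $X$ we obtain
\begin{equation}\label{eq:treeN}
\sum_{e\in\cT_N}\gq_{k,e}[f]\ge\frac{kN}{\sqrt b}f(o)^2,\qquad \sum_{e\in\cT_N}J_e(X)\ge\frac Nb\,\id_X(o).
\end{equation}

\emph{Step 3: gluing.} Choose $N_n\ge2$ with $kN_n/\sqrt b\ge C_n$ and $N_n/b\ge C_n$. Attach a copy of $\cT_{N_n}$ by its root to each vertex of $D_n$. Pick distinct $v_n,w_n\in D_n$, identify $w_n$ with $v_{n+1}$ for all $n$, and drop all Dirichlet conditions. The resulting graph $\cG$ is simple, locally finite, connected and infinite, and all its degrees are at least three. By construction, $\ell_\ast=\ell_\ast^{\ess}=\ell$ and $\ell^\ast=\ell^\ast_{\ess}=L$.

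Adding \eqref{eq:robin} and \eqref{eq:treeN}, we get $\gq_k[f]\ge0$ for all $f\in H^1_c(\cG)$ and $\sum_eJ_e(X)\ge0$ for all $X\in\cF$. Thus $\lambda_0(\bH)\ge k^2$, and $\alpha\ge a$ by Lemma \ref{lem:sets}. On the other hand, the blocks leave every finite subgraph, and their non-Dirichlet vertices have received no new edges. Hence \eqref{eq:ess} and \eqref{eq:blocks} give $\lambda_0^{\ess}(\bH)\le k^2$ and $\alpha_{\ess}\le a$. Since $\lambda_0(\bH)\le\lambda_0^{\ess}(\bH)$ and $\alpha\le\alpha_{\ess}$, the proof is complete.
\end{proof}

\begin{remark}
Let $a>0$, $a\ell<1$ and $aL\le2$. Then $k=a\Phi(a\ell)$ satisfies (i)--(iii). Indeed, $k\ell<\pi/2$ and $kL\le\pi$ are clear. If $\ell>0$, put $h=a\ell/(2-a\ell)$. Then $\cos k\ell=\sqrt{1-h^2}\ge1-h$, which is equivalent to $a(\ell+c/\tau)\ge1$. So both inequalities in \eqref{eq:cheeger} are attained for all these values of $a,\ell,L$. In particular, for $\ell_\ast=0$ there are graphs with $\lambda_0(\bH)=\alpha^2/4>0$. For the essential spectrum, such equality already occurs for the antitrees in \cite[Section 8.2]{kn}.
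\end{remark}

\section{Trees}\label{sec:trees}

The blocks of Lemma \ref{lem:block1} have many cycles. This is unavoidable: without cycles the constant $1/4$ can be improved, whatever the edge lengths are. Loose ends with either boundary condition are allowed below.

\begin{theorem}\label{th:trees}
If $\cG$ has no cycles, then
\begin{equation}\label{eq:trees}
\lambda_0\ge4\arcsin^2(1/3)\,\alpha^2,\qquad \lambda_0^{\ess}(\bH)\ge4\arcsin^2(1/3)\,\alpha_{\ess}^2 .
\end{equation}
Both inequalities are equalities for $\T_3$.
\end{theorem}

The proof of Theorem \ref{th:cheeger} compares the isoperimetric and spectral problems linearly. On a tree one can use a nonlinear comparison function instead. In this section we fix
\[
k:=2\arcsin\frac13,\qquad \theta_0:=\arctan\sqrt2-k .
\]
Since $\tan k=4\sqrt2/7<1$, we have $\theta_0>0$. Note also that $\arctan\sqrt2-k/2=\arctan(1/\sqrt2)$. For $x\in[-1,1]$ define
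\[
\omega(x):=\begin{cases}kx,&x\le0,\\ kx+\theta_0,&x>0,\end{cases}\qquad g(x):=\tan\omega(x).
\]
Then $g$ is increasing, with $g(0)=0$, $g(1/2)=1/\sqrt2$ and $g(1)=\sqrt2$.

\begin{lemma}\label{lem:sub}
If $x_1,\dots,x_n\in[-1,1]$ and $\sum_jx_j\ge-1$, then
\[
g\Big(\min\Big\{1,\sum_jx_j\Big\}\Big)\le\sum_jg(x_j).
\]
\end{lemma}

\begin{proof}
Consider first two numbers $x\ge y$. We use the convexity of the tangent on $[0,\pi/2)$ and the resulting inequality $\tan s+\tan t\le\tan(s+t)$ for $s,t\ge0$, $s+t<\pi/2$. The latter settles the case $x\le0$, as well as the case $y\le0<x+y$.

Suppose that $x>0$ and $x+y\le0$. We have to show that
\[
\tan k|y|-\tan k(|y|-x)\le\tan(kx+\theta_0).
\]
The left-hand side increases with $|y|$, so it suffices to take $|y|=1$. By convexity,
\[
\tan(k-kx)+\tan(kx+\theta_0)\ge2\tan\frac{k+\theta_0}2=\sqrt6-\sqrt2>1>\tan k .
\]

Finally, suppose that $y>0$, and let $s=\min\{1,x+y\}$. By convexity and monotonicity, $g(x)+g(y)\ge2g(s/2)$. The function $2g(s/2)-g(s)$ has the derivative $k\sec^2(ks/2+\theta_0)-k\sec^2(ks+\theta_0)<0$ on $(0,1]$, and it vanishes at $s=1$. Hence $2g(s/2)\ge g(s)$.

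The general case follows by induction on $n$, the cases $n=0,1$ being trivial. If there is a positive and a nonpositive term, replace them by their sum. If all terms are nonpositive, replace any two by their sum. If all are positive, replace two of them, $x$ and $y$, by $\min\{1,x+y\}$. Each operation preserves the assumptions and the left-hand side, and does not increase the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trees}]
By scaling we may assume $\alpha=1$. We have to show that $\gq_k[f]\ge0$ for $f\in H^1_c(\cG)$. Restrict to a finite subgraph containing the support of $f$, declare its boundary vertices to be Dirichlet, and split each Dirichlet vertex into vertices of degree one. By Lemma \ref{lem:sets} this does not decrease $\alpha$. It thus suffices to consider a finite tree with $\alpha\ge1$ whose Dirichlet vertices are leaves. There is at least one such leaf, as otherwise $\alpha=0$, and we take it as the root $o$.

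For $w\ne o$, let $e_w$ be the edge joining $w$ to its parent. Starting from the leaves, define
\[
A(w):=\begin{cases}1,&w\in\cV_D,\\ \min\big\{1,\sum_{z\text{ child of }w}A(e_z)\big\},&w\notin\cV_D,\end{cases}
\qquad A(e_w):=A(w)-|e_w| ,
\]
where an empty sum is zero. We claim that $A(e_w)\ge-1$. Define subtrees $\cY_w$ recursively by $\cY_w=e_w$ if $A(w)=1$, and by $\cY_w=e_w\cup\bigcup_{z}\cY_z$ otherwise, where $z$ runs over the children of $w$. In the second case $w\notin\partial\cY_w$. Let $n_w$ be the contribution to $\deg(\partial\cY_w)$ of all vertices other than the parent of $w$. Then $n_w\le1$ in the first case and $n_w=\sum_zn_z$ in the second. By induction,
\[
n_w\le A(e_w)+\mes(\cY_w).
\]
Since $\alpha\ge1$, we also have $\mes(\cY_w)\le\deg(\partial\cY_w)\le1+n_w$, and the claim follows. Hence all the numbers $A(w)$ and $A(e_w)$ lie in $[-1,1]$.

Let $v$ be the parent of $w$, and put $\theta=\omega(A(w))<\pi/2$. As $\omega(x)-kx$ is nondecreasing, $\theta-k|e_w|\ge\omega(A(e_w))>-\pi/2$. Lemma \ref{lem:edge} yields
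\[
\gq_{k,e_w}[f]\ge k\,g(A(e_w))f(v)^2-k\,g(A(w))f(w)^2 .
\]
Summing over the edges and using that $f=0$ on $\cV_D$, we arrive at
\[
\gq_k[f]\ge k\sum_{v\notin\cV_D}f(v)^2\Big(\sum_{z\text{ child of }v}g(A(e_z))-g(A(v))\Big).
\]
Every term is nonnegative by Lemma \ref{lem:sub}. This proves the first inequality in \eqref{eq:trees}, and the second follows from \eqref{eq:ess}.

For $\T_3$ we have $\alpha=1/2$ and $\lambda_0(\bH)=\lambda_0^{\ess}(\bH)=\arcsin^2(1/3)$ by \cite[Example 8.3]{kn}. Since $\alpha_{\ess}\ge\alpha$, equality holds in both estimates.
\end{proof}

\begin{remark}
(i) The second inequality in \eqref{eq:trees} holds for every graph with finitely many cycles, since then $\cG\setminus\cG_n$ has no cycles for large $n$.

(ii) We have $2\arcsin(1/3)=\Phi(1/2)$. On a tree, Theorem \ref{th:trees} is therefore stronger than Theorem \ref{th:cheeger} exactly when $\alpha\ell_\ast<1/2$. For $\alpha\ell_\ast=1-1/b$ with an integer $b\ge2$, Theorem \ref{th:cheeger} is optimal even among trees, by Example \ref{ex:bethe}. We have not determined the best bound within the class of trees for the other values of $\alpha\ell_\ast$ in $(1/2,1)$.
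\end{remark}

\end{document}
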